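# Mean-Field Games Under Any Observation Channel: Independent Learning and Persistence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yongacoglu, Arslan and Yüksel (2024) showed that independent learners reach subjective $\epsilon$-equilibrium with high probability in $n$-player mean-field games, provided that the mean-field is observed and the algorithm is tuned to the game. We remove the symmetry, the observability and the tuning. We give a single algorithm, which adds one bit of memory to the win-stay, lose-shift rule, under which play settles at a subjective $\epsilon$-equilibrium in finite time, almost surely, in every finite partially observed stochastic game. Along the way we prove that subjective equilibria exist under every observation channel, which was an open question. In mean-field games with local or compressed observations, a shared random seed makes the settling time polynomial in the number of players and in the ergodicity constants, with no monotonicity, contraction or potential structure. Finally, we obtain convergence to objective equilibrium under global observability, under mean-field observability and, using finite memory, under any channel.

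**Keywords:** independent learners, mean-field games, partially observed stochastic games, satisficing, subjective equilibrium

## 1. Introduction

Mean-field games describe populations of interchangeable agents who interact through the empirical distribution of their states. In applications, agents rarely know the model or see each other's actions. A natural response is *independent learning*, in which each agent fits a Markov decision problem (MDP) to its own data and optimizes it. Whether a population of such learners ever settles is a basic question in multi-agent reinforcement learning.

Yongacoglu, Arslan and Yüksel (2024), hereafter YAY, proposed *subjective equilibrium* as the outcome to expect: each agent is nearly optimal in the MDP that it fits. Their main theorem (YAY, §5.4) concerns a win-stay, lose-shift algorithm in an $n$-player mean-field game whose players observe the mean-field. It assumes that the state is irreducible and aperiodic under every stationary policy, and that a policy grid, tolerances and phase lengths have been chosen to suit the game. Play at any sufficiently late phase is then a subjective $\epsilon$-equilibrium with probability at least $1-\xi$.

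Their proof relies on the symmetry of the players, and the time bound implicit in it is exponential in $n$. For coarser observations, their result is conditional on the existence of subjective equilibrium, which they leave open. In this paper we address these limitations with one change to the revision rule: a player who has been dissatisfied keeps searching for a random time, even if it becomes satisfied in the meantime.

#### The Learning Setting

*Local Feedback:* A player sees its own observations, actions and costs along a single trajectory. There are no resets and no messages.

*No Model Information:* A player knows its action set, the discount factor, a bound on its costs and the target $\epsilon$. As in YAY, players share a clock.

*Heterogeneous Policies:* Players may start from, and end at, different policies.

**Contributions:**

1) Theorem 3 proves the existence of subjective equilibrium under every observation channel.

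2) Theorem 5, our main result, gives almost sure convergence in finite time in every finite partially observed game. It requires no symmetry and no game-dependent parameters.

3) Theorem 6 bounds the settling time in mean-field games whose players share a random seed. For a fixed observation alphabet, the bound is polynomial in $n$ and in the ergodicity constants.

4) Theorem 7 replaces subjective by objective equilibrium in three settings. In particular, independent learners converge almost surely to a stationary perfect $\epsilon$-equilibrium in every irreducible, fully observed, general-sum game. As far as we know, this is also new.

#### Organization

Section 2 gives the model, Section 3 treats existence, and Section 4 treats estimation. The algorithm and convergence results are in Section 5, and their limitations are discussed in Section 6. Longer proofs are in the appendices.

**Notation:** Bold symbols denote joint quantities. For a set of players $R$, we write $\boldsymbol\pi=(\boldsymbol\pi^R,\boldsymbol\pi^{-R})$. The oscillation of a function $h$ is $\max h-\min h$.

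### 1.1 Related Work

Testing a strategy and redrawing it at random is due to Foster and Young (2006), who treated two-player normal-form games. Germano and Lugosi (2007) treated generic $n$-player games, and Babichenko (2012) gave payoff-based dynamics that converge almost surely to $\epsilon$-equilibrium in normal-form games. We claim no novelty for games with one state. Our extra bit is a version of the discontent mood of Young (2009) and Marden et al. (2014), whose results concern stochastic stability in interdependent games.

Yongacoglu et al. (2023) proved convergence of independent learners in fully observed symmetric stochastic games. Yongacoglu, Arslan, Pavel and Yüksel (2024) showed that win-stay, lose-shift paths to exact equilibrium exist in all normal-form games, and Fu et al. (2025) extended this to fully observed Markov games. We borrow their plan of enlarging the set of unsatisfied players and then solving its subgame. Their paths involve exact best responses, which cannot be verified from samples, and they do not give a learning algorithm.

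Recent results for general-sum stochastic games use a broadcast bit (Kiremitci et al., 2026) or target coarse correlated equilibrium (Yorulmaz et al., 2026). Under partial observability, Jordan and Kamgarpour (2026) treat potential games with decoupled dynamics. Hamed et al. (2026) treat a related equilibrium concept under weak coupling. Rates that scale well with the population are known under contraction (Yardim et al., 2023) or potential structure (Borowski and Marden, 2015). In their own settings, those rates are much better than ours.

The existence question was also posed by Kara and Yüksel (2024), who suggested a fixed point approach. Our argument follows that suggestion and the single-agent argument of Perkins and Pendrith (2002).

## 2. Model

### 2.1 Partially Observed Games

A finite partially observed game is a list
$$\mathbf G=(\mathcal N,\mathbf X,\{\mathbb Y^i,\mathbb A^i,\varphi^i,c^i\}_{i\in\mathcal N},P,\gamma),$$
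where all sets are finite, $\mathcal N=\{1,\dots,n\}$, $|\mathbb A^i|\ge2$ and $\gamma\in(0,1)$. At time $t$, player $i$ observes $y^i_t=\varphi^i(\mathbf x_t)$, chooses $a^i_t\in\mathbb A^i$, and observes its cost $c^i_t=c^i(\mathbf x_t,\mathbf a_t)\in[0,1]$. Then $\mathbf x_{t+1}\sim P(\cdot|\mathbf x_t,\mathbf a_t)$. Observation noise can be included in the state. We discard symbols that never occur, so that $\mathbb Y^i=\varphi^i(\mathbf X)$.

#### Mean-Field Games and Observation Channels

In a *mean-field game*, $\mathbf X=\mathbb X^n$ and $\mathbb A^i=\mathbb A$. With $\mu(\mathbf x)$ the empirical distribution of $\mathbf x$,
$$c^i(\mathbf x,\mathbf a)=c(x^i,\mu(\mathbf x),a^i),\qquad P(\mathbf x'|\mathbf x,\mathbf a)=\prod_jP_{\rm loc}(x'^j|x^j,\mu(\mathbf x),a^j).$$
The channel is *anonymous* if $\varphi^i(\mathbf x)=(x^i,\psi(\mu(\mathbf x)))$ for some function $\psi$. This covers mean-field observability ($\psi$ is the identity), compressed observability, and local observability ($\psi$ is constant). In any game, *global observability* means $\varphi^i(\mathbf x)=\mathbf x$.

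#### Policies and Objective Equilibrium

A policy maps each private history $(y^i_0,a^i_0,c^i_0,\dots,y^i_t)$ to a distribution on $\mathbb A^i$. We write $J^i(\boldsymbol\pi,\nu)=E^{\boldsymbol\pi}_\nu\sum_t\gamma^tc^i_t$, where $\mathbf x_0\sim\nu$.

**Definition 1.** A joint policy $\boldsymbol\pi$ is an *$\epsilon$-equilibrium with respect to $\nu$* if $J^i(\boldsymbol\pi,\nu)\le J^i(\tilde\pi^i,\boldsymbol\pi^{-i},\nu)+\epsilon$ for all $i$ and all policies $\tilde\pi^i$. It is *perfect* if this holds for every $\nu$.

A policy is *stationary* if it depends only on the current observation, and *soft* if it gives every action positive probability. Throughout, we fix
$$\epsilon\in(0,1],\qquad \rho=\epsilon(1-\gamma)^2/8 .$$
Let $\Pi^i_\rho$ be the set of stationary policies with $\pi^i(a|y)\ge\rho/|\mathbb A^i|$ for all $y,a$, and let $\boldsymbol\Pi_\rho=\times_i\Pi^i_\rho$. We use the metric $d(\boldsymbol\pi,\tilde{\boldsymbol\pi})=\max_{i,y}\|\pi^i(\cdot|y)-\tilde\pi^i(\cdot|y)\|_1$.

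**Assumption 1.** The state process is irreducible when all players act uniformly at random.

This is weaker than the assumption of YAY, and Theorem 5 will dispense with it. It implies that, for each soft stationary $\boldsymbol\pi$, the state kernel $P_{\boldsymbol\pi}$ has a unique invariant law $\nu_{\boldsymbol\pi}$, which is strictly positive.

### 2.2 Implied MDPs and Subjective Equilibrium

Fix such a $\boldsymbol\pi$, a player $i$, and a pair $(y,a)$. Draw $\mathbf x$ from $\nu_{\boldsymbol\pi}(\cdot\,|\,\varphi^i=y)$, let $i$ play $a$, and let the others follow $\boldsymbol\pi^{-i}$. Let $C^i_{\boldsymbol\pi}(y,a)$ be the mean cost of $i$, and let $\mathcal T^i_{\boldsymbol\pi}(\cdot|y,a)$ be the law of its next observation. These define the *implied MDP* on $\mathbb Y^i$ (Singh et al., 1994; YAY, Appendix B).

Let $V^i_{\boldsymbol\pi}$ be the value function of $\pi^i$ in this MDP, and let $W^i_{\boldsymbol\pi}$ be the optimal Q-function. The *gap* of $\pi^i$ is
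$$g^i(\boldsymbol\pi)=\max_{y}\Big[V^i_{\boldsymbol\pi}(y)-\min_aW^i_{\boldsymbol\pi}(y,a)\Big].$$

**Definition 2** (YAY). A stationary $\boldsymbol\pi$ is a *subjective $\epsilon$-equilibrium* if $g^i(\boldsymbol\pi)\le\epsilon$ for every $i$.

## 3. From Implied MDPs to Fixed Points: Existence of Equilibrium

The learning analysis requires equilibria of subgames, so we state the result in that form. Taking $R=\mathcal N$ answers the existence question.

**Theorem 3.** *Suppose Assumption 1 holds. Let $R\subseteq\mathcal N$ and $\boldsymbol\pi^{-R}\in\boldsymbol\Pi^{-R}_\rho$.*

1. *There is $\boldsymbol\pi^R\in\boldsymbol\Pi^R_\rho$ with $g^i(\boldsymbol\pi^R,\boldsymbol\pi^{-R})\le\epsilon/8$ for all $i\in R$.*
2. *In a mean-field game with an anonymous channel, the components of $\boldsymbol\pi^R$ can be taken equal.*
3. *If the state is irreducible under every stationary policy, both parts hold with $\rho=0$ and with gaps equal to zero.*

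**Proof.** If $\boldsymbol\pi_m\to\boldsymbol\pi$, every limit point of $\nu_{\boldsymbol\pi_m}$ is invariant for $P_{\boldsymbol\pi}$. Hence $\nu_{\boldsymbol\pi}$ is continuous in $\boldsymbol\pi$. Since it is positive, $C^i_{\boldsymbol\pi}$ and $\mathcal T^i_{\boldsymbol\pi}$ are continuous, and so are $V^i_{\boldsymbol\pi}$ and $W^i_{\boldsymbol\pi}$.

Let $\mathcal B^i(\boldsymbol\pi)$ be the set of $\sigma\in\Pi^i_\rho$ that minimize $\sum_a\sigma(a|y)W^i_{\boldsymbol\pi}(y,a)$ over $\Pi^i_\rho$ at every $y$. This correspondence has non-empty convex values and a closed graph. Kakutani's theorem gives $\boldsymbol\pi^R$ with $\pi^i\in\mathcal B^i(\boldsymbol\pi)$ for all $i\in R$.

Put $U(y)=\min_aW^i_{\boldsymbol\pi}(y,a)$. Compare $\pi^i$ with the policy that puts mass $1-\rho$ on a minimizer and spreads the rest uniformly. Since $0\le W^i_{\boldsymbol\pi}\le1/(1-\gamma)$,
$$\sum_a\pi^i(a|y)\Big[C^i_{\boldsymbol\pi}(y,a)+\gamma\sum_{y'}\mathcal T^i_{\boldsymbol\pi}(y'|y,a)U(y')\Big]\le U(y)+\frac{\rho}{1-\gamma}.$$
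Iterating gives $V^i_{\boldsymbol\pi}\le U+\rho/(1-\gamma)^2=U+\epsilon/8$, which proves part 1.

For part 2, suppose $\pi^i=\pi^j$. Exchanging coordinates $i$ and $j$ preserves $P_{\boldsymbol\pi}$, and hence preserves $\nu_{\boldsymbol\pi}$ by uniqueness. It also exchanges the observations and costs of the two players. Thus $i$ and $j$ have the same implied MDP, as YAY also observed. Fix $i\in R$ and apply Kakutani's theorem to $\sigma\mapsto\mathcal B^i((\sigma)_{j\in R},\boldsymbol\pi^{-R})$.

Under the hypothesis of part 3, $\nu_{\boldsymbol\pi}$ is unique and positive for all stationary $\boldsymbol\pi$, so the same proof applies with $\rho=0$. ∎

**Remark:** By continuity, every sufficiently fine soft policy grid contains a subjective $\epsilon$-equilibrium. The existence hypothesis in Appendix J of YAY is therefore always satisfied.

## 4. Independent Estimation of the Gap

Suppose $\boldsymbol\pi$ is played for $T$ stages. Let $\hat{\mathbb Y}$ be the set of symbols seen by player $i$, including the one that follows its last action. If some pair in $\hat{\mathbb Y}\times\mathbb A^i$ was not visited, the player sets $\hat g^i=\infty$. Otherwise it forms the MDP on $\hat{\mathbb Y}$ with the empirical mean costs and transition frequencies, and lets $\hat g^i$ be the gap of $\pi^i$ in that MDP.

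The following constants appear only in the analysis. Let $Y=\max_i|\mathbb Y^i|$ and $A=\max_i|\mathbb A^i|$. Let $\beta>0$ be the minimum of $\nu_{\boldsymbol\pi}(\varphi^i=y)$ over $i$, $y$ and $\boldsymbol\pi\in\boldsymbol\Pi_\rho$. Let $\tau\ge1$ be the least number such that the Poisson equation
$$h-P_{\boldsymbol\pi}h=f-\nu_{\boldsymbol\pi}(f)\tag{1}$$
has a solution of oscillation at most $\tau$, for all $\boldsymbol\pi\in\boldsymbol\Pi_\rho$ and $f:\mathbf X\to[0,1]$. It is finite because the solution $h=(I-P_{\boldsymbol\pi}+\mathbf 1\nu_{\boldsymbol\pi})^{-1}f$ is continuous on a compact set. In the aperiodic case one may take $h=\sum_t(P^t_{\boldsymbol\pi}f-\nu_{\boldsymbol\pi}(f))$, so $\tau$ is at most twice the worst mixing time. Finally, put
$$\Lambda=\frac{\tau YA}{\beta\rho(1-\gamma)^2}.$$

**Lemma 4.** *Suppose Assumption 1 holds, and let $\boldsymbol\pi,\tilde{\boldsymbol\pi}\in\boldsymbol\Pi_\rho$.*

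1. *For all $i$, $|g^i(\boldsymbol\pi)-g^i(\tilde{\boldsymbol\pi})|\le6n\Lambda\,d(\boldsymbol\pi,\tilde{\boldsymbol\pi})$.*
2. *If $\boldsymbol\pi$ is played for $T$ stages from any state and $\eta\in(0,1]$, then*
$$\Pr\Big(\max_i|\hat g^i-g^i(\boldsymbol\pi)|>\eta\Big)\le4n\Lambda^2\exp\Big(-\frac{T\eta^2}{288\Lambda^2}\Big).$$

The proof is in Appendix A.

## 5. Persistent Satisficing: Algorithm and Convergence Results

### 5.1 An Independent Learning Algorithm

Each player holds a flag, which is either *searching* or *resting*. In phase $k$ it has access to a random policy $\sigma^i_k$ and a random bit $b^i_k$.

> **Algorithm 1: Persistent Satisficing (player $i$)**
>
> **Set** $T_k=k^5$ and $\theta_k=\epsilon k/(k+1)$.
>
> **Initialize** $\pi^i_0\in\Pi^i_\rho$ and the flag arbitrarily.
>
> **For** $k=1,2,\dots$:
> 1. If searching, set $\pi^i_k=\sigma^i_k$. If resting, set $\pi^i_k=\pi^i_{k-1}$.
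> 2. Play $\pi^i_k$ for $T_k$ stages, and compute $\hat g^i_k$ from these stages.
> 3. If $\hat g^i_k>\theta_k$, the player *fails* and sets its flag to searching.
> 4. Otherwise it *passes*. It sets its flag to resting if $b^i_k=1$, and leaves the flag unchanged if $b^i_k=0$.

We consider two sources of randomness.

*Private Randomness:* Each $\sigma^i_k$ is uniform on $\Pi^i_\rho$, each $b^i_k$ is a fair coin, and all are independent. The rows $\sigma^i_k(\cdot|y)$ are independent and can be drawn on first use, so $\mathbb Y^i$ need not be known.

*Shared Randomness:* In a mean-field game with an anonymous channel, $\sigma^i_k=\sigma_k$ and $b^i_k=b_k$ for all $i$. Here $\sigma_k$ is uniform on $\Pi^i_\rho$, $\Pr(b_k=1)=k^{-1/2}$, and all are independent. This requires a common seed, drawn before play and independently of the game.

The *settling time* $\kappa$ is the first $k$ such that $\boldsymbol\pi_k$ is a subjective $\epsilon$-equilibrium and $\boldsymbol\pi_\ell=\boldsymbol\pi_k$ for all $\ell\ge k$.

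### 5.2 Convergence in Every Finite Game

**Theorem 5.** *Let $\mathbf G$ be any finite partially observed game. Suppose all players follow Algorithm 1 with private randomness, from any initial conditions.*

1. *Under Assumption 1, there are constants $C,\lambda>0$ such that $\Pr(\kappa>k)\le Ce^{-\lambda k}$ for all $k$. In particular, $\kappa<\infty$ almost surely.*
2. *Without Assumption 1, the state almost surely enters a closed communicating class $\mathbf C$ of the uniform-play chain, and play settles in finite time at a subjective $\epsilon$-equilibrium of the game restricted to $\mathbf C$.*

The proof is in Appendix B.

#### Comments on the Proof of Theorem 5

With positive probability, the searching players land near an equilibrium of their subgame. If this leaves every resting player satisfied, all can stop. If it upsets a resting player, the searchers can remain searching, although they are now satisfied, and the searching set grows. That can happen at most $n$ times in a row. A memoryless rule would freeze the satisfied searchers at this step.

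The thresholds $\theta_k$ eventually rise faster than the estimates fluctuate. A joint policy that every player passes once is then passed forever. This replaces the game-dependent tolerances of YAY.

### 5.3 A Polynomial Bound for Mean-Field Games

**Theorem 6.** *Let $\mathbf G$ be a mean-field game with an anonymous channel satisfying Assumption 1, and put $D=Y(A-1)$. Suppose all players follow Algorithm 1 with shared randomness, from any initial conditions. For every $\xi\in(0,1)$,*
$$\Pr(\kappa<2K)\ge1-\xi,\qquad K=\Big\lceil\Big(\frac{96\,n\Lambda}{\epsilon}\Big)^{2D+2}\log^2\frac6\xi\Big\rceil .$$
*Thus $\kappa<\infty$ almost surely, and play settles within $(2K)^6$ stages with probability at least $1-\xi$.*

The proof is in Appendix C. Under local or compressed observability, $D$ does not grow with $n$. Nothing is assumed about how the costs depend on the mean-field, and the limiting policy may be heterogeneous.

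**Example.** Consider local observability, with all entries of $P_{\rm loc}$ at least $\beta_0>0$ and
$$\|P_{\rm loc}(\cdot|x,\mu,a)-P_{\rm loc}(\cdot|x',\mu',a')\|_{TV}\le\alpha_1\mathbf 1\{(x,a)\ne(x',a')\}+\alpha_2\|\mu-\mu'\|_{TV},$$
where $\alpha=\alpha_1+\alpha_2<1$. Couple two copies of the system so that a player in the same local state in both takes the same action, and couple the local transitions maximally. The expected Hamming distance contracts by the factor $\alpha$. Hence
$$\tau\le\sum_{t\ge0}\min(1,n\alpha^t)\le\frac{2+\log n}{1-\alpha}.$$
Also $\beta\ge\beta_0$. So $\Lambda=O(\log n)$, and the number of stages is polynomial in $n$ for every cost function. ⋄

### 5.4 From Subjective to Objective Equilibrium

For general channels we give the players finite memory, using periodic agent states in the spirit of Sinha et al. (2024). Fix $H$ with $2\gamma^H/(1-\gamma)\le\epsilon$. For $t=mH+s$ with $0\le s<H$, the *window* of player $i$ is
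$$w^i_t=(y^i_{mH},a^i_{mH},c^i_{mH},\dots,y^i_t).$$

**Theorem 7.**

1. *Under global observability and Assumption 1, Algorithm 1 with private randomness almost surely settles at a stationary perfect $\epsilon$-equilibrium.*
2. *In a mean-field game with mean-field observability satisfying Assumption 1, use shared randomness and start the clock at phase $k_0$ with all players searching. For every $\xi>0$ and all sufficiently large $k_0$, play settles at a stationary perfect $\epsilon$-equilibrium with probability at least $1-\xi$.*
3. *In any finite partially observed game, run Algorithm 1 with private randomness and with $w^i_t$ in place of $y^i_t$. Almost surely, the empirical distribution of $\mathbf x_0,\mathbf x_H,\mathbf x_{2H},\dots$ converges to some $\nu$, and play settles at a $2\epsilon$-equilibrium with respect to $\nu$.*

The proof is in Appendix D. In all three parts, deviations range over all history-dependent policies. Part 2 applies in the setting of the main theorem of YAY and excludes, with high probability, the subjective-but-not-objective limits that their theorem allows.

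## 6. Discussion

Theorem 5 is a qualitative result, and our bound on $1/\lambda$ is at least exponential in $n$. Theorem 6 needs a shared seed and is exponential in $D$. It gives a polynomial in $n$ only when $\Lambda$ is polynomial and $Y$ is bounded. This excludes mean-field observability and slowly mixing populations.

The equilibrium in part 3 of Theorem 7 need not be perfect. It concerns the game started afresh from $\nu$, so a deviator carries no information from earlier windows. Finally, Algorithm 1 occasionally moves a satisfied player. We do not decide whether purely memoryless $\epsilon$-satisficing paths exist in all games.

## 7. Conclusion

With one bit of persistence, independent learners reach subjective equilibrium in every finite partially observed game. In mean-field games, symmetry and a shared seed turn this into a polynomial bound. It remains open whether such a bound can be achieved with private randomness alone, and whether the common clock can be removed.

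## Appendix A. Proof of Lemma 4

We begin with a standard perturbation bound.

**Lemma 8.** *Consider two MDPs with the same states, actions and discount factor, with costs in $[0,1]$, and with a stationary policy in each. Suppose that the costs differ by at most $\delta$, and that corresponding transition rows and policy rows differ by at most $\delta$ in $\ell_1$. Then the two gaps differ by at most $3\delta/(1-\gamma)^2$.*

**Proof.** On functions with values in $[0,1/(1-\gamma)]$, the two Bellman optimality operators differ by at most $\delta+\gamma\delta/(1-\gamma)=\delta/(1-\gamma)$. The two policy evaluation operators differ by at most $2\delta/(1-\gamma)$. All four are $\gamma$-contractions, so their fixed points differ by at most $\delta/(1-\gamma)^2$ and $2\delta/(1-\gamma)^2$, respectively. ∎

*Step 1: Stationary means.* We use the Poisson equation as in Glynn and Ormoneit (2002). Let $F_t=F(\mathbf x_t,\mathbf a_t,\mathbf x_{t+1})\in[0,1]$. Put $f(\mathbf x)=E^{\boldsymbol\pi}[F_0|\mathbf x_0=\mathbf x]$ and $\bar F_{\boldsymbol\pi}=\nu_{\boldsymbol\pi}(f)$, and let $h$ solve (1). Along every trajectory,
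$$F_t-\bar F_{\boldsymbol\pi}=M_t+h(\mathbf x_t)-h(\mathbf x_{t+1}),\qquad M_t:=F_t+h(\mathbf x_{t+1})-f(\mathbf x_t)-P_{\boldsymbol\pi}h(\mathbf x_t).\tag{2}$$
Under $\boldsymbol\pi$, the $M_t$ are martingale differences. Given the past, each lies in an interval of length $1+\tau\le2\tau$. We claim that, for $u\in(0,1]$,
$$\Pr\Big(\Big|\frac1T\sum_{t<T}F_t-\bar F_{\boldsymbol\pi}\Big|>u\Big)\le2\exp\Big(-\frac{Tu^2}{8\tau^2}\Big).\tag{3}$$
If $Tu\ge2\tau$, the event forces $|\sum_{t<T} M_t|>Tu/2$, and the Azuma–Hoeffding inequality applies. Otherwise the right side of (3) exceeds 1.

Next, take expectations in (2) under the stationary law of $\tilde{\boldsymbol\pi}$. The terms $h(\mathbf x_t)-h(\mathbf x_{t+1})$ cancel. Given $\mathbf x_t$, the laws of $(\mathbf a_t,\mathbf x_{t+1})$ under the two policies are within $n\,d(\boldsymbol\pi,\tilde{\boldsymbol\pi})/2$ in total variation. Therefore
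$$|\bar F_{\tilde{\boldsymbol\pi}}-\bar F_{\boldsymbol\pi}|\le\tau n\,d(\boldsymbol\pi,\tilde{\boldsymbol\pi}).\tag{4}$$

*Step 2: From means to gaps.* Fix $i$. Let $m(y,a,y')$ and $\ell(y,a)$ be the stationary means under $\boldsymbol\pi$ of the statistics
$$\mathbf 1\{y^i_t=y,\ a^i_t=a,\ y^i_{t+1}=y'\}\qquad\text{and}\qquad c^i_t\,\mathbf 1\{y^i_t=y,\ a^i_t=a\}.$$
There are at most $YA(Y+1)\le2\Lambda^2$ such statistics. Put $m(y,a)=\sum_{y'}m(y,a,y')$, so that $m(y,a)\ge\beta\rho/A$. Given $y^i_t$, the action $a^i_t$ is independent of the state and of the other actions. Hence
$$\mathcal T^i_{\boldsymbol\pi}(\cdot|y,a)=\frac{m(y,a,\cdot)}{m(y,a)},\qquad C^i_{\boldsymbol\pi}(y,a)=\frac{\ell(y,a)}{m(y,a)}.$$

Suppose that $m',\ell'$ are the means of these statistics under another law, that each is within $u$ of the original, and that every $m'(y,a)$ is positive. Let $\mathcal T',C'$ be the corresponding ratios. Then
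$$m(y,a)\,(\mathcal T'-\mathcal T^i_{\boldsymbol\pi})(\cdot|y,a)=m'(y,a,\cdot)-m(y,a,\cdot)+\mathcal T'(\cdot|y,a)\,[m(y,a)-m'(y,a)].$$
The right side has $\ell_1$ norm at most $2Yu$. The same identity with $\ell$ and $C$ gives the same bound for the costs. So the two MDPs are within $\delta=2YAu/(\beta\rho)$. If the policies are also within $\delta$, Lemma 8 shows that the gaps differ by at most $6\Lambda u/\tau$.

*Step 3: Conclusion.* For part 1, use (4) and take $u=\tau n\,d(\boldsymbol\pi,\tilde{\boldsymbol\pi})$, noting that $\delta\ge d(\boldsymbol\pi,\tilde{\boldsymbol\pi})$.

For part 2, take $u=\eta\tau/(6\Lambda)$ and let $m',\ell'$ be the empirical means. Since $Yu<\beta\rho/A$, every pair $(y,a)$ is visited whenever all these means are within $u$ of their stationary values. Now apply (3) and a union bound over players and statistics. ∎

## Appendix B. Proof of Theorem 5

### B.1 Auxiliary Results

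This subsection supposes Assumption 1 and covers both sources of randomness. Nothing in it depends on the initial conditions or on the phase at which the clock starts.

Let $R_k$ be the set of players searching at the start of phase $k$, and let $\mathcal F_k$ be the history before $\sigma^i_k$ is drawn. Put
$$z=\frac{96n\Lambda}{\epsilon}\ge96n,\qquad\eta_k=\frac{\epsilon}{12k^2}.$$
Since $(k+1)(k+2)\le6k^2$, we have
$$\theta_k+2\eta_k\le\theta_{k+1}<\epsilon,\qquad \epsilon/4+\eta_k\le\theta_k.\tag{5}$$

Call phase $k$ *accurate* if $|\hat g^i_k-g^i(\boldsymbol\pi_k)|\le\eta_k$ for all $i$. Given $\mathcal F_k$ and $\boldsymbol\pi_k$, Lemma 4 bounds the probability of inaccuracy by
$$4n\Lambda^2\exp\Big(-\frac{k\epsilon^2}{41472\Lambda^2}\Big)\le z^2e^{-k/(5z^2)}.$$
Summing the geometric series, the probability that some phase $\ell\ge k$ is inaccurate is at most
$$\delta_k:=6z^4e^{-k/(5z^2)}.$$

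**Lemma 9.** *If $R_{k+1}=\varnothing$ and all phases $\ell\ge k$ are accurate, then $\kappa\le k$, with $\boldsymbol\pi_k$ as the limiting policy.*

**Proof.** Every player passed in phase $k$, so $g^i(\boldsymbol\pi_k)\le\theta_k+\eta_k<\epsilon$. Suppose that $\ell>k$, that $R_\ell=\varnothing$, and that $\boldsymbol\pi_{\ell-1}=\boldsymbol\pi_k$. Then $\boldsymbol\pi_\ell=\boldsymbol\pi_k$. By (5), $\hat g^i_\ell\le\theta_k+2\eta_k\le\theta_\ell$ for all $i$, so $R_{\ell+1}=\varnothing$. The result follows by induction. ∎

Call phase $k$ *good* if every player in $R_k$ passes, *clear* if every player passes, and *recruiting* if some player outside $R_k$ fails. A good phase is either clear or recruiting.

Let $D_i=|\mathbb Y^i|(|\mathbb A^i|-1)$, the dimension of $\Pi^i_\rho$. Put $p=z^{-\sum_iD_i}$ under private randomness and $p=z^{-D}$ under shared randomness.

**Lemma 10.** *If $\delta_k\le1/2$, then $\Pr(\text{phase }k\text{ is good}\mid\mathcal F_k)\ge p/2$.*

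**Proof.** The set $R=R_k$ and the policies of the resting players are determined by $\mathcal F_k$. Let $\boldsymbol\pi^R_*$ be given by Theorem 3, with equal components under shared randomness. Consider the set
$$(1-z^{-1})\boldsymbol\pi^R_*+z^{-1}\boldsymbol\Pi^R_\rho .$$
Each of its factors is a copy of the convex set $\Pi^i_\rho$, scaled by $z^{-1}$ and contained in $\Pi^i_\rho$. It therefore has relative volume $z^{-D_i}$. So the proposals of the players in $R$ fall in this set with probability at least $p$. Under shared randomness the factors coincide, and only one draw is involved.

Every point of the set is within distance $2/z$ of $\boldsymbol\pi^R_*$. By Lemma 4, on this event $g^i(\boldsymbol\pi_k)\le\epsilon/8+12n\Lambda/z=\epsilon/4$ for all $i\in R$. The phase is then accurate with conditional probability at least $1/2$, and in that case all of $R$ passes by (5). ∎

### B.2 Completing the Proof

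Call phase $\ell$ *productive* if $R_{\ell+1}=\varnothing$ or $R_{\ell+1}\supsetneq R_\ell$. A clear phase is productive if all coins $b^i_\ell$ equal 1. A recruiting phase is productive if all coins equal 0. The coins are independent of everything that precedes them. By Lemma 10, once $\delta_\ell\le1/2$,
$$\Pr(\text{phase }\ell\text{ is productive}\mid\mathcal F_\ell)\ge p_1:=2^{-n-1}p .$$

A subset of $\mathcal N$ cannot grow $n+1$ times in a row. Hence any $n+1$ consecutive productive phases include one with $R_{\ell+1}=\varnothing$. Divide the phases $k,\dots,2k-1$ into blocks of length $n+1$ and apply Lemma 9. For all large $k$,
$$\Pr(\kappa\ge2k)\le(1-p_1^{\,n+1})^{\lfloor k/(n+1)\rfloor}+\delta_k .$$
Both terms decay exponentially, which proves part 1.

For part 2, every joint action has conditional probability at least $(\rho/A)^n$ at every stage. The state therefore almost surely enters a closed communicating class $\mathbf C$ of the uniform-play chain, and no joint action can take it out again. The game restricted to $\mathbf C$ satisfies Assumption 1. Condition on the history up to the first phase that starts in such a class, and apply the preceding argument to the restricted game. ∎

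## Appendix C. Proof of Theorem 6

Put $L=\log(6/\xi)>1$. Since $K\ge z^{2D+2}L^2$, $D\ge1$ and $z\ge96n$, we have
$$p\sqrt K\ge96nL,\qquad \frac{K}{5z^2}\ge\frac{z^2L^2}{5}\ge4\log z+2L .$$
The second inequality gives $\delta_K\le6e^{-2L}\le\xi/2$.

Consider the phases $K,\dots,2K-1$. Let $N_g$, $N_c$ and $N_r$ count the good, clear and recruiting phases among them, and let $B$ count those with $b_k=1$.

Cut this range after each phase with $b_k=1$, obtaining at most $B+1$ blocks. Within a block, $R_k$ never shrinks. A recruiting phase requires $R_k\ne\mathcal N$, and it strictly enlarges $R_k$ unless it ends the block. So each block contains at most $n$ recruiting phases, and
$$N_c\ge N_g-N_r\ge N_g-n(B+1).\tag{6}$$

We now bound the probabilities of three exceptional events.

(i) By Lemma 10, $N_g$ stochastically dominates a binomial variable with parameters $K$ and $p/2$. Chernoff's bound gives $\Pr(N_g<Kp/4)\le e^{-Kp/16}$.

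(ii) Since $E B\le\sqrt K$, Chernoff's bound gives $\Pr(B>2\sqrt K)\le e^{-\sqrt K/3}$.

(iii) Each $b_k$ is independent of everything up to and including the tests of phase $k$, and it equals 1 with probability at least $(2K)^{-1/2}$. So the probability that $N_c\ge Kp/8$ while $b_k=0$ in every clear phase is at most
$$\big(1-(2K)^{-1/2}\big)^{Kp/8}\le e^{-p\sqrt K/12}.$$

These three probabilities sum to at most $3e^{-p\sqrt K/12}\le3e^{-L}=\xi/2$. Outside the first two events, (6) and $p\sqrt K\ge24n$ give
$$N_c\ge Kp/4-3n\sqrt K\ge Kp/8 .$$
Outside all three, some clear phase $k\in[K,2K)$ therefore has $b_k=1$, and so $R_{k+1}=\varnothing$. All phases from $K$ onward are accurate, except with probability $\delta_K\le\xi/2$. Lemma 9 now gives $\Pr(\kappa<2K)\ge1-\xi$.

The phases before $2K$ contain at most $(2K)^6$ stages. Letting $\xi\to0$ shows that $\kappa<\infty$ almost surely. ∎

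## Appendix D. Proof of Theorem 7

*Part 1.* Suppose that, under a stationary $\boldsymbol\pi^{-i}$, the law of $(c^i_t,y^i_{t+1})$ given $(\mathbf x_t,a^i_t)$ depends on $\mathbf x_t$ only through $y^i_t$. Then player $i$ faces an MDP with state $y^i_t$, whatever the initial distribution, and this MDP is the implied one. Hence $g^i(\boldsymbol\pi)\le\epsilon$ implies that $\pi^i$ is $\epsilon$-optimal among all policies, for every $\nu$. The supposition is immediate under global observability, so Theorem 5 gives the result.

*Part 2.* The same supposition holds under mean-field observability when all players use one stationary policy (YAY, §3.1). Indeed, two states with the same $y^i$ differ by a permutation of the other players, and such a permutation preserves the dynamics. It therefore suffices to show that the limit is symmetric with high probability.

Let $G(\sigma)=g^i(\sigma,\dots,\sigma)$, which does not depend on $i$ by the proof of Theorem 3. By (5), the intervals $I_k=(\theta_k-\eta_k,\theta_k+\eta_k]$ are disjoint. The $\sigma_k$ have a common law and are independent of the $b_k$. Therefore
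$$\Pr\big(\exists k\ge k_0:\ b_k=1,\ G(\sigma_k)\in I_k\big)\le\sum_{k\ge k_0}k^{-1/2}\Pr\big(G(\sigma_{k_0})\in I_k\big)\le k_0^{-1/2}.$$

Suppose this event does not occur and all phases are accurate. This has probability at least $1-k_0^{-1/2}-\delta_{k_0}$, which tends to 1. Let $R_k=\mathcal N$. If $b_k=0$, then $R_{k+1}=\mathcal N$. If $b_k=1$, then $G(\sigma_k)\notin I_k$, so either all players pass or all fail.

Thus $R_k=\mathcal N$ until it first becomes empty, which happens almost surely by Appendix C. The policy at that moment is $(\sigma_k,\dots,\sigma_k)$. By Lemma 9, it is the limit and is a subjective $\epsilon$-equilibrium.

*Part 3.* Costs take finitely many values. Hence $\mathbf z_t=(\mathbf x_t,w^1_t,\dots,w^n_t)$ is the state of a finite partially observed game in which player $i$ observes $w^i_t$. By part 2 of Theorem 5, play almost surely settles at a subjective $\epsilon$-equilibrium $\boldsymbol\pi$ of this game restricted to a closed class. We may regard $\boldsymbol\pi$ as an $H$-periodic policy for $\mathbf G$.

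Let $\nu$ be the law of $\mathbf x$ under the invariant distribution on this class, conditioned on window position $s=0$. From some phase onward, the trajectory coincides with that of a fixed irreducible chain. By the ergodic theorem, $\nu$ is the limiting empirical distribution of $\mathbf x_0,\mathbf x_H,\dots$. By invariance, the same distribution conditioned on position $s$ is the law of $\mathbf z_s$ when $\mathbf G$ is started from $\nu$ and played with $\boldsymbol\pi$.

Start $\mathbf G$ from $\nu$, and let player $i$ use any policy $\tilde\pi^i$ against $\boldsymbol\pi^{-i}$. For $s<H$, the window $w^i_s$ is the player's entire history. The probability of a path up to time $s$ is a product of two factors. One is the product of player $i$'s action probabilities, which is a function of $w^i_s$. The other does not involve $i$'s policy.

Consequently, a window $w$ that has positive probability under $\tilde\pi^i$ also has positive probability under the soft policy $\pi^i$. Moreover, the conditional law of $\mathbf z_s$ given $w^i_s=w$ is the same under both. This is exactly the conditional law that defines the implied MDP at $w$. So, given $(w^i_s,a^i_s)=(w,a)$, the mean cost is $C^i_{\boldsymbol\pi}(w,a)$ and the next window has law $\mathcal T^i_{\boldsymbol\pi}(\cdot|w,a)$.

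Every policy of player $i$ therefore has the same expected discounted cost over the first $H$ stages in $\mathbf G$ as in the implied MDP. In either model, the remaining stages contribute between $0$ and $\gamma^H/(1-\gamma)\le\epsilon/2$. It follows that
$$J^i(\boldsymbol\pi,\nu)\le E\,V^i_{\boldsymbol\pi}(w^i_0)+\frac\epsilon2\le E\min_aW^i_{\boldsymbol\pi}(w^i_0,a)+\frac{3\epsilon}2\le J^i(\tilde\pi^i,\boldsymbol\pi^{-i},\nu)+2\epsilon .$$
Since $i$ and $\tilde\pi^i$ were arbitrary, $\boldsymbol\pi$ is a $2\epsilon$-equilibrium with respect to $\nu$. ∎
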